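\documentclass{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Water waves with constant vorticity]{A short proof of the nearly-Hamiltonian formulation for water waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of the theorem of Constantin, Ivanov and Prodanov that periodic gravity waves with constant vorticity obey a nearly-Hamiltonian system. The energy is trapped between two explicit integrals, and its gradient is read off without differentiating the velocity potential with respect to the free surface.
\end{abstract}

\section{Introduction}

Much of the modern theory of water waves rests on Zakharov's observation \cite{Z} that, in irrotational flow, the height of the free surface and the value of the velocity potential there are canonical variables, with the energy as Hamiltonian. Waves on a sheared current are not irrotational, and the simplest model for them has constant vorticity. Constantin, Ivanov and Prodanov \cite{CIP} proved that in this case Zakharov's equations acquire just one extra term. Wahl\'en \cite{W} then made the system canonical by a change of variables, and general vorticity is treated in \cite{CL}. For recent uses of the formulation see \cite{BMM, LMMT}.

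The difficulty in these results is to find the gradient of the energy, since the potential depends on the surface through a boundary-value problem. In \cite{CIP} the two partial gradients are computed separately, and the one with respect to the surface involves the variation of the potential and its harmonic continuation across the boundary. The calculation can be compressed into Leibniz's rule and the divergence theorem (compare \cite{KS}), or replaced by the formula for the shape derivative of the Dirichlet--Neumann operator \cite{L}. Either way one needs to know first that the solution of the boundary-value problem is differentiable with respect to the domain. This is usually proved by flattening the domain and applying elliptic estimates to the resulting family of operators.

Our aim is to prove the theorem of \cite{CIP} without that step. Completing a square gives an explicit upper bound and an explicit lower bound for the energy, which touch at the state under consideration. It follows that the energy is differentiable, and that its gradient can be computed \emph{with the stream function held fixed}. No variation of the potential, harmonic continuation across the surface or elliptic estimate is involved.

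The tools are classical. The two bounds are versions of the complementary principles of Dirichlet and Kelvin, and the identity for their difference is of the type introduced by Prager and Synge \cite{PS}. For zero vorticity the lower bound occurs in the stream-function Lagrangian of Kim, Bai, Ertekin and Webster \cite{KBEW}; see also \cite{CTS}. The closest precedent in method that we know is the work of Bouchitt\'e, Fragal\`a and Lucardesi \cite{BFL}, who obtain shape derivatives from primal and dual bounds. The squeezing argument is known in optimization as the differentiable sandwich lemma \cite{CS}. Our contribution is to combine these ideas into a proof of the water-wave theorem.

\section{Preliminaries}

Water of unit density lies between the flat bed $y=0$ and the free surface $y=\eta(t,x)>0$. We write
$$\Omega=\{(x,y):\ 0<x<L,\ 0<y<\eta\}$$
for one period of the fluid domain and $S$ for its upper boundary. As in \cite{CIP}, all functions are $L$-periodic in $x$ and, unless stated otherwise, smooth up to the boundary. A \emph{flow of constant vorticity} $\omega\in\R$ consists of a surface $\eta$ and a velocity field $(u,v)$ such that
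\begin{equation}\label{flow}
\begin{gathered}
u_x+v_y=0,\qquad v_x-u_y=\omega\qquad\text{in }\Omega,\\
v(t,x,0)=0,\qquad \int_0^L u(t,x,0)\,dx=0 .
\end{gathered}
\end{equation}
The governing equations are \eqref{flow}, Euler's equations
\begin{equation}\label{euler}
\begin{cases}
u_t+uu_x+vu_y=-P_x,\\
v_t+uv_x+vv_y=-P_y-g,
\end{cases}
\end{equation}
with pressure $P$ and gravitational acceleration $g$, and the two surface conditions
\begin{align}
P&=P_{atm}&&\text{on }S,\label{dyn}\\
\eta_t&=v-u\eta_x&&\text{on }S,\label{kin}
\end{align}
where $P_{atm}$ is a constant.

\section{The nearly-Hamiltonian system}

By \eqref{flow}, the field $(u+\omega y,v)$ is curl free and has no circulation along a period of the bed. It therefore has a periodic potential $\vp$, unique up to an additive function of time. Together with the stream function $\psi=\int_0^y u\,dy$, it satisfies
\begin{equation}\label{pot}
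u=\vp_x-\omega y=\psi_y,\qquad v=\vp_y=-\psi_x .
\end{equation}
Let $\xi$ and $\chi$ be the values of $\vp$ and $\psi$ on $S$, regarded as functions of $(t,x)$. The chain rule gives, on $S$,
\begin{equation}\label{chain}
\xi_x=u+v\eta_x+\omega\eta,\qquad \chi_x=u\eta_x-v,\qquad \xi_t=\vp_t+v\eta_t .
\end{equation}

At each instant $\vp$ solves
\begin{equation}\label{bvp}
\Delta\vp=0\ \text{ in }\Omega,\qquad \vp=\xi\ \text{ on }S,\qquad \vp_y=0\ \text{ on }y=0 .
\end{equation}
We use the standard fact that for smooth periodic functions $\eta>0$ and $\xi$ of $x$, problem \eqref{bvp} has exactly one periodic solution, which is smooth up to the boundary. (Reflection in the bed turns it into a Dirichlet problem; see \cite[Chapter 6]{GT}.) Every such pair $(\eta,\xi)$ thus determines $\vp$, a velocity field satisfying \eqref{flow}, the stream function $\psi$, and the energy
\begin{equation}\label{H}
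H(\eta,\xi)=\iint_\Omega\Big\{\frac{u^2+v^2}{2}+gy\Big\}\,dy\,dx .
\end{equation}
The harmonic conjugate of $\vp$ that vanishes on the bed is $\psi+\frac\omega2y^2$. Its value on $S$ is the Hilbert transform $\T(\eta)\xi=\chi+\frac\omega2\eta^2$.

Call two periodic functions $f,\Psi\in C^2(\overline\Omega)$ \emph{admissible} for $(\eta,\xi)$ if $f=\xi$ on $S$ and $\Psi=0$ on the bed. The divergence theorem, applied to $(\Psi f_x)_y-(\Psi f_y)_x$, gives for such functions
\begin{equation}\label{green}
\iint_\Omega (f_x\Psi_y-f_y\Psi_x)\,dy\,dx=\int_0^L \xi_x\,\Psi(x,\eta)\,dx .
\end{equation}
For $f=\vp$ and $\Psi=\psi-\frac\omega2y^2$ the integrand on the left is $u^2+v^2-\omega^2y^2$. Hence \eqref{H} agrees with the surface expression of \cite{CIP},
$$H=\int_0^L\Big\{\frac12\,\xi_x\,\T(\eta)\xi+\frac g2\,\eta^2-\frac\omega2\,\xi_x\eta^2+\frac{\omega^2}{6}\,\eta^3\Big\}\,dx ,$$
although we shall not need this formula.\bigskip

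{\bf Theorem 1} (\cite{CIP}) {\it A flow of constant vorticity $\omega$ satisfies the governing equations, for some pressure $P$, if and only if the additive function of time in $\vp$ can be chosen so that
\begin{equation}\label{sys}
\begin{cases}
\eta_t=\displaystyle\frac{\delta H}{\delta\xi},\vspace{0.25cm}\\
\xi_t=-\displaystyle\frac{\delta H}{\delta\eta}-\omega\chi,
\end{cases}
\qquad\text{where}\quad \chi=\T(\eta)\xi-\frac\omega2\,\eta^2 .
\end{equation}}\bigskip

{\bf Remark} No restriction is placed on $\omega$ or on the amplitude of the wave, and $\omega=0$ gives Zakharov's system. We show after the proof that every smooth solution of \eqref{sys} with $\eta>0$ comes from a flow.\hfill$\Box$\bigskip

The gradients in \eqref{sys} are taken in $L^2[0,L]$. That is, if $\delta\eta$ and $\delta\xi$ are smooth and periodic, and $\eta_\ep=\eta+\ep\,\delta\eta$, $\xi_\ep=\xi+\ep\,\delta\xi$, then
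$$\frac{d}{d\ep}\Big|_{\ep=0}H(\eta_\ep,\xi_\ep)=\int_0^L\Big\{\frac{\delta H}{\delta\eta}\,\delta\eta+\frac{\delta H}{\delta\xi}\,\delta\xi\Big\}\,dx .$$
The existence of this derivative is part of what we prove.\bigskip

{\it Proof of Theorem 1.} We first bound the energy from both sides. For admissible $f$ and $\Psi$, put
\begin{align*}
H^+(\eta;f)&=\iint_\Omega\Big\{\frac{(f_x-\omega y)^2+f_y^2}{2}+gy\Big\}\,dy\,dx,\\
H^-(\eta,\xi;\Psi)&=\int_0^L\xi_x\,\Psi(x,\eta)\,dx+\iint_\Omega\Big\{gy-\omega y\,\Psi_y-\frac{|\nabla\Psi|^2}{2}\Big\}\,dy\,dx .
\end{align*}
By \eqref{green},
$$H^+-H^-=\frac12\iint_\Omega\big\{(f_x-\omega y-\Psi_y)^2+(f_y+\Psi_x)^2\big\}\,dy\,dx\ \ge\ 0 .$$
For $(f,\Psi)=(\vp,\psi)$ both squares vanish, by \eqref{pot}, so that $H^-(\eta,\xi;\psi)=H^+(\eta;\vp)=H(\eta,\xi)$. Comparing $\Psi$ with $\vp$, and $f$ with $\psi$, we obtain
\begin{equation}\label{bounds}
H^-(\eta,\xi;\Psi)\le H(\eta,\xi)\le H^+(\eta;f)
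\end{equation}
for every pair $(\eta,\xi)$ and all functions $f,\Psi$ admissible for it.

Now fix $(\eta,\xi)$. Extend its $\vp$ and $\psi$ above $S$ as periodic $C^2$ functions, for instance by their second-order Taylor polynomials in $y$. The extensions need not satisfy any equation. For small $|\ep|$ the functions
$$f_\ep(x,y)=\vp(x,y)+\xi_\ep(x)-\vp(x,\eta_\ep(x))\qquad\text{and}\qquad\psi$$
are admissible for $(\eta_\ep,\xi_\ep)$, and $f_0=\vp$. Thus \eqref{bounds} gives
$$H^-(\eta_\ep,\xi_\ep;\psi)\le H(\eta_\ep,\xi_\ep)\le H^+(\eta_\ep;f_\ep),$$
with equality throughout at $\ep=0$. The two outer terms are explicit integrals, differentiable in $\ep$ by Leibniz's rule. Their difference has the minimum value $0$ at $\ep=0$, so it is $o(\ep)$. Therefore
$$H(\eta_\ep,\xi_\ep)=H^-(\eta_\ep,\xi_\ep;\psi)+o(\ep).$$
On the right-hand side $\psi$ does not depend on $\ep$, and so
$$\frac{d}{d\ep}\Big|_{\ep=0}H(\eta_\ep,\xi_\ep)=\int_0^L\Big\{\chi\,(\delta\xi)_x+\Big(\xi_x u+g\eta-\omega\eta u-\frac{u^2+v^2}{2}\Big)\,\delta\eta\Big\}\,dx,$$
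with $u$ and $v$ evaluated on $S$. Integrating the first term by parts and inserting $\chi_x$ and $\xi_x$ from \eqref{chain}, we find
\begin{equation}\label{grad}
\frac{\delta H}{\delta\xi}=v-u\eta_x,\qquad
\frac{\delta H}{\delta\eta}=\frac{u^2+v^2}{2}+g\eta-v\,(v-u\eta_x).
\end{equation}

It remains to identify the equations of motion. By \eqref{grad}, the first equation of \eqref{sys} is \eqref{kin}. Next, let
$$B=\vp_t+\frac{u^2+v^2}{2}+\omega\psi+gy .$$
Since $(u_t,v_t)=\nabla\vp_t$ and
$$(uu_x+vu_y,\ uv_x+vv_y)=\nabla\,\frac{u^2+v^2}{2}+\omega\,(-v,u)=\nabla\Big(\frac{u^2+v^2}{2}+\omega\psi\Big),$$
Euler's equations read $\nabla(B+P)=0$. If they hold together with \eqref{dyn}, then the value of $B$ on $S$ depends on $t$ alone, and adding a function of time to $\vp$ makes it zero. Conversely, if $B=0$ on $S$, then $P=P_{atm}-B$ satisfies \eqref{euler} and \eqref{dyn}. Finally, \eqref{chain} and \eqref{grad} give
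$$\xi_t+\frac{\delta H}{\delta\eta}+\omega\chi=B\big|_S+v\,\Big(\eta_t-\frac{\delta H}{\delta\xi}\Big).$$
Given the first equation of \eqref{sys}, the second is therefore equivalent to $B=0$ on $S$. This proves the theorem.\hfill$\Box$\bigskip

{\bf Remark} If one starts from a smooth solution $(\eta,\xi)$ of \eqref{sys} with $\eta>0$ and solves \eqref{bvp} at each instant, then the resulting $\vp$ is smooth in time as well, and so defines a flow. This point is taken for granted in \cite{CIP}; for irrotational waves of low regularity see \cite{ABZ}. We include a verification, which again needs no perturbation theory for \eqref{bvp}.

The function $W=\vp_x-i\vp_y$ is holomorphic in $z=x+iy$ and real on the bed, so it extends by reflection to $|y|<\eta$. Parametrize the surface by $Z=s+i\eta(t,s)$. By \eqref{chain} and \eqref{kin},
$$m:=W(Z)\,Z_s=\xi_s+i(\omega\eta\eta_s-\eta_t),$$
which is smooth in $(t,s)$. Cauchy's formula for periodic functions reads
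$$W(z)=\C[m](z)+\overline{\C[m](\bar z)},\qquad\text{where}\quad \C[\mu](z)=\frac{i}{2L}\int_0^L\mu\,\cot\frac{\pi(Z-z)}{L}\,ds .$$
For any smooth periodic $\mu(t,s)$, the function $\C[\mu]$ is smooth in $(t,z)$ below the surface, and integration by parts gives
$$\partial_z\,\C[\mu]=\C\big[(\mu/Z_s)_s\big],\qquad \partial_t\,\C[\mu]=\C\big[\mu_t-(\mu Z_t/Z_s)_s\big].$$
Moreover $\C[\mu]$ is bounded there, locally uniformly in $t$. Indeed, moving the contour to $+i\infty$ shows that $\C[Z_s]=\frac12$, so $\C[\mu]=\C[\mu-aZ_s]+\frac a2$ with $a=(\mu/Z_s)(t,x)$. For $|s-x|\le L/2$ the new density is $O(|s-x|)$, while the cotangent has modulus at most $L/(2|s-x|)$. Hence all derivatives of $\C[m]$ are bounded, locally uniformly in $t$. It follows that $W$ is smooth in $(t,x,y)$ up to the surface, and so is $\vp=\xi-\int_y^\eta\vp_y\,dy$.\hfill$\Box$

\section{Steady waves}

The Hamiltonian form for steady waves, also due to \cite{CIP}, follows at once. Suppose that $\eta$, $u$ and $v$ depend on $t$ and $x$ only through $x-ct$. Let $k$ be the mean over one period of the relative mass flux $\chi-c\eta=\int_0^\eta(u-c)\,dy$; it does not depend on $t$.\bigskip

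{\bf Theorem 2} (\cite{CIP}) {\it Such a flow satisfies the governing equations, for some pressure $P$, if and only if the additive function of time in $\vp$ can be chosen so that
\begin{equation}\label{steady}
\eta_t=\frac{\delta\hat H}{\delta\xi},\qquad \xi_t=-\frac{\delta\hat H}{\delta\eta},\qquad\text{where}\quad
\hat H=H+\omega\int_0^L\Big(k\eta+\frac c2\,\eta^2\Big)\,dx,
\end{equation}
the constants $c$ and $k$ being held fixed in the variations.}\bigskip

{\it Proof.} The systems \eqref{sys} and \eqref{steady} have the same first equation. By \eqref{chain} and \eqref{grad} it says that $(\chi-c\eta)_x=0$, that is, $\chi=k+c\eta$. When this holds, $\delta\hat H/\delta\eta=\delta H/\delta\eta+\omega\chi$, so the second equations agree too, and Theorem 1 applies.\hfill$\Box$

\end{document}
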